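# Arbitrary three-color entangled states from an optical parametric oscillator, at any loss

Claude

*Autonomous unpublished manuscript*

*Suitably filtered, the three beams of an optical parametric oscillator yield any pure three-party state, with a fidelity guarantee that does not depend on attenuation.*

**The pump, signal and idler beams of an optical parametric oscillator can be entangled, but this has been established only in limited operating ranges. Crystal heating or finite channel losses can remove the entanglement of the pump. Here we prove, in the nonlinear quantum model of the device, that the far sidebands of the same beams are free of these restrictions. For every pure state of three $d$-level systems there are $d$ modes of each beam which, conditioned on one photon per beam, hold that state to any prescribed accuracy. This is true at every pump power and for band-limited Gaussian phonon noise of any strength. Losses reduce only the rate, and the accuracy bound is uniform in them. The beams therefore carry genuine tripartite entanglement of unbounded dimension, with no sudden death. The same holds for any number of lines of a Kerr frequency comb.**

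A quantum network that joins different kinds of matter needs light entangled across different wavelengths (*1*), and the entanglement must survive the trip. The optical parametric oscillator (OPO) is a natural source. Villar *et al.* predicted that its three output beams are entangled above threshold (*2*), and Coelho *et al.* observed this (*3*). They found full inseparability between 1.1 and 1.6 times the threshold power, after cooling the crystal to reduce phonon noise (*4*). At some pump powers, a finite attenuation made the pump separable from the twin beams.

Later work gave conditions for the robustness of two-mode Gaussian entanglement (*5*) and resolved the OPO output into six entangled sidebands (*6*). In general, full inseparability is weaker than genuine multipartite entanglement, which also excludes mixtures of states separable across different cuts (*7*). The two notions were recently shown to coincide for Gaussian states (*8, 9*). All of this relies on a Gaussian description, as do the standard analyses of Kerr combs (*10, 11*). Beyond that description, tripartite entanglement has been derived perturbatively for the OPO below threshold (*12*). It has also been predicted and observed for direct three-photon down-conversion (*13, 14*). We know of no earlier result that covers all operating points and all losses, or that extracts nearly pure states from the bright beams.

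The system is the triply resonant OPO with a quantized pump. With $j=0,1,2$ denoting pump, signal and idler, and $n_j=a_j^\dagger a_j$, the cavity state obeys

$$\dot\rho=\mathcal L\rho=G\rho+\rho G^\dagger+\sum_j2\gamma_j\,a_j\rho a_j^\dagger ,\tag{1}$$

$$G=g\,(a_0a_1^\dagger a_2^\dagger-a_0^\dagger a_1a_2)+E\,(a_0^\dagger-a_0)-\sum_jz_jn_j ,\qquad z_j=\gamma_j+i\Delta_j(t).\tag{2}$$

The coupling $g$, the drive $E$ and the damping rates $\gamma_j$ are arbitrary positive numbers. Apart from the pump laser, all inputs are in the vacuum.

Phonons are modeled as random detunings $\Delta_j(t)$ (*4, 15*), possibly correlated with each other. We assume that they are twice continuously differentiable, and that the suprema of $|\Delta_j|,|\dot\Delta_j|,|\ddot\Delta_j|$ on bounded intervals have finite moments of all orders. Any band-limited stationary Gaussian noise qualifies, whatever its variance. Each photon-number moment of the initial state is assumed bounded, uniformly in the noise. This includes the stationary regime. Beam $j$ reaches its receiver with transmittance $\eta_j\in(0,1]$, which also accounts for intracavity loss.

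The effect has a simple origin. Two pump photons split into two pairs. The signal of one pair and the idler of the other then recombine, leaving one photon in each beam. The offsets of these photons from the three carriers satisfy

$$\delta_0+\delta_1+\delta_2=0 .\tag{3}$$

When the offsets are of a large order $\Omega$, such triples occur with probability of order $\Omega^{-10}$, while accidental triples are of order $\Omega^{-14}$. Moreover, the cavity is left in the same condition for every solution of Eq. (3), having simply lost two pump photons. Different solutions therefore add coherently. Keller *et al.* proposed this sequence of conversions as a source of triplets, in third-order perturbation theory (*16*). Sánchez Muñoz *et al.* showed that filtering away from spectral peaks can expose strongly nonclassical correlations (*17*). We combine these two ideas and control all competing processes at arbitrary coupling and drive.

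The criterion is operational. Each receiver selects $d$ orthonormal temporal modes of its beam and keeps the events in which they contain exactly one photon in total. This is a local projection. Let $P$ be its joint probability and $\sigma$ the resulting state of the $d$-level systems.

**Theorem 1.** *Let $\Phi$ be any unit vector in $(\mathbb C^d)^{\otimes3}$. For every $\Omega$ in an unbounded sequence, one can select $d$ modes in each OPO output beam such that*

$$\big\|\sigma-|\Phi\rangle\langle\Phi|\big\|_1\le \frac C\Omega,\qquad P=c\,\eta_0\eta_1\eta_2\,\Omega^{-10}\,[1+O(1/\Omega)].\tag{4}$$

*The modes, the constants $c,C>0$ and the error bound are independent of the transmittances.*

The argument extends to more colors. A Kerr comb with lines $j=-m,\dots,m$, where $m\ge1$, obeys Eq. (1) with (*18*)

$$G=\frac{i\chi}2\sum_{j+k=l+l'}a_j^\dagger a_k^\dagger a_la_{l'}+E\,(a_0^\dagger-a_0)-\sum_jz_jn_j .\tag{5}$$

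Here $\chi\neq0$ is real, $E$ and $\gamma_j$ are positive, and the detunings are arbitrary constants.

**Theorem 2.** *In any stationary state of the comb, choose any $N\ge2$ lines and any unit vector $\Phi\in(\mathbb C^d)^{\otimes N}$. The conclusion of Theorem 1 holds for these lines, with $P=c\,\Omega^{-(4N-4)}[1+O(1/\Omega)]\prod_j\eta_j$.*

We prove both theorems together, with $N=3$ for the OPO. Both generators have the form

$$G=\tfrac12\sum_{j,k}a_j^\dagger a_k^\dagger D_{jk}+\sum_ja_j^\dagger F_j-Ea_0 ,$$

where $D_{jk}=D_{kj}$ and $F_j$ are polynomials in annihilation operators alone. For the OPO, the only nonzero $D_{jk}$ are $D_{12}=D_{21}=ga_0$, and $F_0=E-ga_1a_2-z_0a_0$. For the comb, $D_{jk}=i\chi\sum_{l+l'=j+k}a_la_{l'}$ and $F_j=E\delta_{j0}-z_ja_j$. We write $\partial_j=\partial/\partial a_j$.

The operators are unbounded, so we first record a moment estimate of a standard kind (*19*). Put $M=1+2n_0+n_1+n_2$ for the OPO and $M=1+\sum_jn_j$ for the comb. The nonlinear and detuning terms commute with $M$. In $\mathcal L^\dagger(M^q)$, damping gives a negative term of order $M^q$, and the drive gives a term of order $M^{q-1/2}$. Hence

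$$\mathcal L^\dagger(M^q)\le-c_qM^q+C_q ,$$

with positive constants independent of the detunings.

This inequality holds uniformly when the Hamiltonian is truncated to $M\le\Lambda$. Two truncations differ only through the drive at the cutoff, where the population is smaller than any power of $1/\Lambda$. By Duhamel's formula, the truncated solutions converge in each norm $\|M^qXM^q\|_1$. Splitting $M^qXM^q$ into four positive parts shows that the resulting propagator is bounded in each of these norms. The inequality also gives stationary states finite moments of all orders.

Multiplication by a polynomial in $a_j,a_j^\dagger$ only shifts $q$. Thus any finite time-ordered integral of propagators and polynomials, applied to $\rho$, is bounded by a constant times the product of the sizes of the polynomials' coefficients. We work at a fixed realization of the noise. All error bounds will be polynomials in the suprema of $|\Delta_j|,|\dot\Delta_j|,|\ddot\Delta_j|$, so they can be averaged at the end.

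The modes are built from frequency bins with a common envelope. Let $h\ge0$ be smooth, supported in $(t_0-\tau,t_0+\tau)$, and positive on $[t_0-\tau/2,t_0+\tau/2]$. Set

$$f(t)=h(t)\Big[\tau\sum_{l\in\mathbb Z}h(t+l\tau)^2\Big]^{-1/2}.$$

Then $\sum_lf(t+l\tau)^2=1/\tau$. If $\Omega$ is a multiple of $2\pi/\tau$, the functions $f(t)e^{i\Omega wt}$ with integer $w$ are therefore orthonormal. The time $t_0$ and the width $\tau$ will be fixed below, independently of $\Omega$.

Assign integers $w_j$ to the observed beams, with $\sum_jw_j=0$. We require that no other nonempty list of at most $N+1$ of them, repetitions allowed, sums to zero. For the OPO, $(w_0,w_1,w_2)=(-5,1,4)$ works. For the comb, the requirement excludes only finitely many proper subspaces of the hyperplane $\sum_jw_j=0$.

Let $c_r=\ell^{\,r}$, with an integer $\ell>(N+1)\max_j|w_j|$. If $b_j$ is the field leaving mode $j$, the bins are

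$$A_{j,r}=\int f(t)\,e^{i\Omega c_rw_jt}\,b_j(t)\,dt ,\qquad r=1,2,\dots\tag{6}$$

A *complete group* consists of one bin from each beam, all with the same $r$. A nonempty list of at most $N+1$ bins has total frequency zero only if it is a complete group. Indeed, the total is $\Omega\sum_r\ell^{\,r}s_r$ with integers $|s_r|<\ell$, and it vanishes only if every $s_r$ does.

Correlations of the bins follow from input-output theory and the quantum regression theorem (*20*). Take two lists $L,L'$ of at most $N+1$ bins each. Give each entry $\alpha$, including repeated ones, its own symbol $\lambda_\alpha$. The symbols commute, are unchanged by $\dagger$, and satisfy $\lambda_\alpha^2=0$.

For $\alpha=(j,r)$, write $a_\alpha=a_j$, $w_\alpha=c_rw_j$ and $\varepsilon_\alpha=\lambda_\alpha e^{i\Omega w_\alpha t}$. For a subset $T$, write $w_T=\sum_{\alpha\in T}w_\alpha$ and $\varepsilon^T=\prod_{\alpha\in T}\varepsilon_\alpha$. Define weights $\nu_\alpha=3$ for the OPO pump and $\nu_\alpha=2$ for all other beams. Consider

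$$\dot R=\mathcal LR+VR+RV'^\dagger,\qquad V=\sum_{\alpha\in L}\Omega^{\nu_\alpha}\varepsilon_\alpha f\,a_\alpha ,\tag{7}$$

with $R=\rho$ before the support of $f$. Primed objects are built in the same way from $L'$. After the support of $f$, the coefficient of the product of all symbols in $\operatorname{Tr}R$ equals

$$\langle A_{L'}^\dagger A_L\rangle\prod_{\alpha\in L\sqcup L'}\frac{\Omega^{\nu_\alpha}}{\sqrt{2\gamma_\alpha}},\qquad A_L=\prod_{\alpha\in L}A_\alpha .$$

The directly reflected laser light adds to each pump bin a number smaller than any power of $1/\Omega$, since $f$ is smooth. It does not affect the estimates below.

The crucial step removes the large terms of $V$ by two exact transformations, in the spirit of high-frequency averaging (*21*). Call a nonempty $T\subseteq L$ *free* if it contains no complete group, so that $w_T\ne0$. Nonempty subsets of free sets are free. We write $O(\Omega^k)$ for a sum of terms $\varepsilon^TX_T(t)$, where the $X_T$ are polynomial operators with coefficients of order at most $\Omega^k$.

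The first transformation is $R_1=e^{\varphi}Re^{\varphi'^\dagger}$, where $\varphi$ contains only annihilation operators. The exponential is a finite sum, because the symbols are nilpotent. It commutes with each $a_j$ and shifts $a_j^\dagger$ by $\partial_j\varphi$. So $R_1$ obeys Eq. (7) with $V$ replaced by

$$W=V+\dot\varphi+\sum_jF_j\,\partial_j\varphi+\sum_{j,k}\Big(a_j^\dagger\,\partial_k\varphi+\tfrac12\partial_j\partial_k\varphi+\tfrac12\partial_j\varphi\,\partial_k\varphi\Big)D_{jk}.\tag{8}$$

We choose $\varphi=\Omega^2\xi+\Omega\sum_T\varepsilon^T\psi_T$. For the comb, $\xi=0$. For the OPO, $\xi=\sum_\alpha(i/w_\alpha)\,\varepsilon_\alpha fa_0$, summed over pump entries. This cancels the terms of order $\Omega^3$. Since $D_{0k}=0$ in the OPO, $\xi$ enters Eq. (8) only through $\dot\varphi$ and $F_0\partial_0\varphi$.

Apart from those produced by differentiating the phases multiplying $\psi_T$, the terms of order $\Omega^2$ are $\Omega^2\sum_T\varepsilon^TQ_T$. For a single entry, $Q_\alpha=fa_\alpha$, except that $Q_\alpha=(i/w_\alpha)(\dot fa_0+fF_0)$ for the OPO pump. For larger sets,

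$$Q_T=\frac12\sum_{U\sqcup U'=T}\ \sum_{j,k}D_{jk}\,\partial_j\psi_U\,\partial_k\psi_{U'},\tag{9}$$

where the outer sum is over ordered pairs of nonempty sets. Define recursively $\psi_T=(i/w_T)Q_T$ if $T$ is free, and $\psi_T=0$ otherwise. Differentiating the phases then cancels $Q_T$ for each free $T$, leaving

$$W=\Omega^2\sum_{T\text{ not free}}\varepsilon^TQ_T+\Omega Z,\qquad Z=\sum_{T\ne\emptyset}\varepsilon^TZ_T ,\tag{10}$$

with $Z_T$ independent of $\Omega$.

The second transformation is $R_2=SR_1S'^\dagger$, where

$$S=1+\sum_{T\text{ free}}\varepsilon^TS_T,\qquad S_T=\frac i{w_T}\sum_{\emptyset\ne U\subseteq T}S_{T\setminus U}Z_U,\qquad S_\emptyset=1 .$$

Both $S$ and $S^{-1}$ are $O(1)$, and

$$\dot R_2=(\mathcal L+\mathcal E)R_2+W_2R_2+R_2W_2'^\dagger,\qquad W_2=(\dot S+SW)S^{-1}.$$

Here $\mathcal E$ is the change in $\mathcal L$ caused by the conjugation. It is $O(1)$, and each of its terms contains a symbol. By the choice of $S_T$, differentiating the phases in $S$ cancels $\Omega SZ$ on free sets. Consequently, the coefficient of $\varepsilon^T$ in $W_2$ is:

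- $O(1)$ if $T$ is free;
- $\Omega^2Q_T+O(\Omega)$ if $T$ is a complete group;
- $O(\Omega^2)$ in all cases.

Only two derivatives of the detunings have been used, since $Z$ and $S$ involve at most $\dot\Delta_j$.

Outside the support of $f$, we have $\varphi=0$ and $S=1$, so $R_2=R$ there. The Dyson series of $R_2$ around $\mathcal L$ terminates, and the moment estimate bounds each term. Each side can contribute at most one large factor, because $N+1$ entries cannot contain two disjoint complete groups.

We show below that for the complete group with index $r$,

$$Q_T=c_r^{-s}f(t)^N\,p(a),\tag{11}$$

where the polynomial $p$ does not depend on $r$. The exponent is $s=5$ for the OPO and $s=2N-2$ for the comb. In both cases $s+2$ is the total weight of one bin per beam.

Let $\Gamma=\prod_j2\gamma_j$, over the observed beams. For lists with one bin per beam, counting powers in the Dyson series gives

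$$\langle A_{L'}^\dagger A_L\rangle=\begin{cases}\Gamma\,\Omega^{-2s}\big[(c_rc_{r'})^{-s}K+O(1/\Omega)\big]&\text{if }L,L'\text{ are the complete groups }r,r',\\[2pt] O(\Omega^{-2s-2})&\text{otherwise.}\end{cases}\tag{12}$$

In the first case, the leading term consists of just the two insertions $\Omega^2Q_L$ and $\Omega^2Q_{L'}^\dagger$, which use up all the symbols. Thus

$$K=\iint f(t)^Nf(t')^N\,\langle p^\dagger(t')\,p(t)\rangle\,dt\,dt' ,$$

where the two-time correlation is that of Eq. (1), averaged over the noise. If each list contains one further bin, its weight grows by at least 2, and

$$\langle A_{L'}^\dagger A_L\rangle=O(\Omega^{-2s-4}).\tag{13}$$

The two-time correlation is continuous. As $\tau\to0$, the ratio $K/(\int f^N)^2$ therefore tends to $\langle p^\dagger p\rangle$ at time $t_0$. It remains to establish Eq. (11) and to find $t_0$ with $\langle p^\dagger p\rangle>0$. We then fix $\tau$ small enough that $K>0$.

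For the OPO, label the entries of a complete group $0,1,2$, and put $u_\alpha=i/w_\alpha$. Then $\psi_1=u_1fa_1$ and $\psi_2=u_2fa_2$, while

$$\partial_1\psi_0=-gu_0^2fa_2,\qquad\partial_2\psi_0=-gu_0^2fa_1 .$$

Since $w_{\{0,1\}}=-w_2$ and $w_{\{0,2\}}=-w_1$, Eq. (9) gives

$$\psi_{01}=g^2u_0^2u_1u_2f^2a_0a_1,\qquad\psi_{02}=g^2u_0^2u_1u_2f^2a_0a_2 .$$

The polynomial $\psi_{12}$ depends only on $a_0$ and does not contribute to the next step. Hence

$$Q_{012}=ga_0\,(\partial_1\psi_1\,\partial_2\psi_{02}+\partial_1\psi_{01}\,\partial_2\psi_2)=-\frac{i\,g^3f^3}{w_0w_1^2w_2^2}\,a_0^2 .\tag{14}$$

This is homogeneous of degree $-5$ in the frequencies, which proves Eq. (11) with $p\propto a_0^2$. The noise does not appear in it.

Next, $a_0^2\rho$ cannot vanish throughout a time interval. Equation (1) gives a useful rule: if $Q(t)$ is a polynomial in annihilation operators and $Q\rho=0$ on an interval, then $(\dot Q+[Q,G])\rho=0$ there. Put $u=E-ga_1a_2$ and $z=z_1+z_2$, which is never zero. Then

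$$[a_0,G]=u-z_0a_0,\qquad[u,G]=-g^2a_0(n_1+n_2+1)+z(E-u).$$

Suppose $a_0^2\rho=0$ on an interval. Three successive uses of the rule give

$$a_0u\,\rho=0,\qquad(u^2+zEa_0)\rho=0,\qquad(3zEu+\beta a_0)\rho=0,$$

where $\beta=E\,(2g^2+2z^2-zz_0+\dot z)$. Multiplying the third relation by $u$ gives $u^2\rho=0$. The second then gives $a_0\rho=0$, and the third gives $u\rho=0$. Applying the rule to $u$ now yields $zE\rho=0$, which is impossible.

This holds for each realization of the noise. Every time interval therefore contains a $t_0$ at which the averaged $\langle a_0^{\dagger2}a_0^2\rangle$ is positive.

For the comb, Eq. (9) gives $Q_T=f^{|T|}p_T(a;w)$. Each term of $p_T$ corresponds to a binary tree and contains $2|T|-2$ factors $i/w_U$, with distinct sets $U$. This proves Eq. (11).

To see that $p_T$ is not identically zero on the hyperplane $w_T=0$, introduce the vector fields $X_j=\sum_kD_{jk}\partial_k$. For two lines, $p_{\{j,k\}}=X_ja_k/w_j^2$. For more lines, let $w_j\to0$ with the other frequencies generic. A double pole requires both factors $i/w_j$ and $i/w_{T\setminus j}$. They occur together only in the splitting of $T$ into $\{j\}$ and $T\setminus j$, so

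$$w_j^2\,p_T\to X_j\,p_{T\setminus j}.$$

Iterating these limits produces $X_{j_N}\cdots X_{j_2}a_{j_1}$. This is $(i\chi)^{N-1}$ times a polynomial with nonnegative coefficients that contains $a_{j_1}\cdots a_{j_N}$, so it is nonzero. We may thus choose rational frequencies with $p\ne0$ outside the excluded subspaces, and rescale them to integers.

In fact, no nonzero polynomial in annihilation operators annihilates a stationary state $\rho$ of the comb. Let $I$ be the ideal of polynomials $Q(a)$ with $Q\rho=0$. For $Q\in I$, the rule above shows that $\rho$ is annihilated by

$$\Xi=[Q,G]=YQ+\sum_ja_j^\dagger X_jQ,\qquad Y=\sum_jF_j\partial_j+\tfrac12\sum_{j,k}D_{jk}\partial_j\partial_k .$$

Stationarity gives

$$0=\Xi(\mathcal L\rho)\Xi^\dagger=\sum_k2\gamma_k\,\Xi a_k\rho a_k^\dagger\Xi^\dagger .$$

Each term is positive semidefinite, so $\Xi a_k\rho=0$. It follows that $[a_k,\Xi]=X_kQ$ lies in $I$, and then so does $YQ$.

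Suppose $I\ne0$. Let $I_q$ be the space of degree-$q$ parts of those elements of $I$ that have no terms of lower degree. The operator $X_j$ raises the degree by one, and $Y$ equals $E\partial_0$ plus a degree-preserving operator. Hence $X_jI_q\subseteq I_{q+1}$ and $\partial_0I_q\subseteq I_{q-1}$. Since

$$[\partial_0,[\partial_0,X_j]]=2i\chi\,\partial_{-j},$$

every partial derivative maps $I_q$ into $I_{q-1}$. Repeated differentiation gives $I_0\ne0$. So the origin is not a common zero of $I$.

On the other hand, $1\notin I$, so the common zero set is nonempty by Hilbert's Nullstellensatz. Let $v\neq0$ be a point of it closest to the origin. The vector field $\sum_j\bar v_jX_j$ preserves $I$, so its complex integral curve $a(\zeta)$ through $v$ stays in the zero set. Along this curve,

$$|a(\zeta)|^2=|v|^2+2\operatorname{Re}(\zeta\kappa)+O(|\zeta|^2),\qquad\kappa=i\chi\sum_k\Big|\sum_{l+l'=k}v_lv_{l'}\Big|^2 .$$

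We have $\kappa\neq0$, because the square of a nonzero Laurent polynomial is nonzero. A suitable small $\zeta$ then decreases $|a|$, a contradiction. Therefore $I=0$ and $\langle p^\dagger p\rangle>0$.

We can now write the target state into the choice of modes. Enumerate the multi-indices with $\Phi_{\mathbf k}\ne0$ as $\mathbf k^{(1)},\mathbf k^{(2)},\dots$. Define mode $k$ of beam $j$ by

$$B_{j,k}=\sum_{r:\ k^{(r)}_j=k}y_{j,r}A_{j,r}+y'_{j,k}A_{j,r(j,k)},\qquad\prod_jy_{j,r}=\theta\,c_r^{\,s}\,\Phi_{\mathbf k^{(r)}} .$$

Each index $r(j,k)$ is new and is used only once, so its bin never belongs to a complete group. For small $\theta>0$, all $y_{j,r}$ can be taken small, and $y'_{j,k}$ can be chosen to normalize the mode. Different modes use disjoint bins, so they are orthonormal.

In the product $B_{\mathbf k}=\prod_jB_{j,k_j}$, the only complete group is the one with $\mathbf k^{(r)}=\mathbf k$, if there is one. Equation (12) gives

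$$\langle B_{\mathbf k'}^\dagger B_{\mathbf k}\rangle=\Gamma\theta^2K\,\Omega^{-2s}\big[\Phi_{\mathbf k}\bar\Phi_{\mathbf k'}+O(1/\Omega)\big].\tag{15}$$

Losses enter only at this last stage. Let $\mathcal N_j=\sum_kB_{j,k}^\dagger B_{j,k}$. For a receiver to find one photon, that photon must be transmitted and all others in the selected modes must be lost. In terms of the fields before attenuation, the exact result is

$$P\,\langle\mathbf k|\sigma|\mathbf k'\rangle=\Big(\prod_j\eta_j\Big)\Big\langle B_{\mathbf k'}^\dagger\prod_j(1-\eta_j)^{\mathcal N_j}\,B_{\mathbf k}\Big\rangle .\tag{16}$$

For all transmittances,

$$0\le1-\prod_j(1-\eta_j)^{\mathcal N_j}\le\sum_j\mathcal N_j .$$

By the Cauchy–Schwarz inequality and Eq. (13), replacing the middle product in Eq. (16) by 1 changes the expectation value by $O(\Omega^{-2s-4})$, uniformly in the $\eta_j$. Inserting Eq. (15) and normalizing proves both theorems, with $c=\Gamma\theta^2K$. ∎

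To see what this implies for disentanglement, take the Greenberger–Horne–Zeilinger state $\Phi=d^{-1/2}\sum_k|k,k,k\rangle$. A pure state of Schmidt rank below $d$ across any one cut has fidelity at most $1-1/d$ with $\Phi$ (*22*), and local projections cannot raise the rank. Once $C/\Omega<1/d$, Eq. (4) excludes every mixture of such states, even when the cut varies from term to term.

For $d=2$, two modes per beam are thus genuinely tripartite entangled at every nonzero transmittance. Since $d$ is arbitrary, the dimension of this entanglement in the full beams is unbounded. For $d=2$ and large $\Omega$, the filtered state also approaches the value $4\sqrt2$ in Svetlichny's inequality, whose bound is 4 (*23*). The attenuated beams therefore have genuine three-party nonlocality of the hidden kind that local filtering reveals (*24*). The disentanglement observed in (*3*) belongs to the modes measured there. In the model of Eqs. (1) and (2), the beams themselves remain entangled under any finite loss.

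These results are asymptotic and conditional on a coincidence. The probability $P$ is small, and we have not evaluated $C$. White phase noise, thermal photons and dark counts lie outside the hypotheses. The model also describes a real cavity only for offsets below its free spectral range.

A rough comparison of true and accidental triples above threshold, which is not part of the proof, suggests that $\Omega$ must exceed about $\gamma\sqrt{\gamma/g}$, where $\gamma$ is a typical linewidth. This is probably out of reach for a bulk OPO, and favors microresonators and superconducting circuits with large $g/\gamma$. Finding the best trade-off between rate and fidelity in such devices is the natural next problem.

**References**

1. H. J. Kimble, *Nature* **453**, 1023 (2008).
2. A. S. Villar, M. Martinelli, C. Fabre, P. Nussenzveig, *Phys. Rev. Lett.* **97**, 140504 (2006).
3. A. S. Coelho *et al.*, *Science* **326**, 823 (2009); arXiv:1009.4250.
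4. J. E. S. César *et al.*, *Phys. Rev. A* **79**, 063816 (2009).
5. F. A. S. Barbosa *et al.*, *Nat. Photonics* **4**, 858 (2010).
6. F. A. S. Barbosa *et al.*, *Phys. Rev. Lett.* **121**, 073601 (2018).
7. L. K. Shalm *et al.*, *Nat. Phys.* **9**, 19 (2013).
8. Y. Yang *et al.*, arXiv:2609.10984.
9. E. Shchukin, P. van Loock, arXiv:2609.36336.
10. M. A. Guidry *et al.*, *Nat. Photonics* **16**, 52 (2022).
11. A. Bensemhoun *et al.*, arXiv:2310.01855.
12. K. Dechoum, W. S. Marques, A. Z. Khoury, arXiv:1107.2671.
13. A. Agustí *et al.*, *Phys. Rev. Lett.* **125**, 020502 (2020).
14. B. Jarvis-Frain *et al.*, arXiv:2510.05405.
15. L. F. Muñoz-Martínez *et al.*, arXiv:1710.02905.
16. T. E. Keller, M. H. Rubin, Y. Shih, L.-A. Wu, *Phys. Rev. A* **57**, 2076 (1998).
17. C. Sánchez Muñoz, E. del Valle, C. Tejedor, F. P. Laussy, *Phys. Rev. A* **90**, 052111 (2014).
18. Y. K. Chembo, *Phys. Rev. A* **93**, 033820 (2016).
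19. A. M. Chebotarev, F. Fagnola, *J. Funct. Anal.* **153**, 382 (1998).
20. C. W. Gardiner, M. J. Collett, *Phys. Rev. A* **31**, 3761 (1985).
21. M. Bukov, L. D'Alessio, A. Polkovnikov, *Adv. Phys.* **64**, 139 (2015).
22. B. M. Terhal, P. Horodecki, *Phys. Rev. A* **61**, 040301 (2000).
23. G. Svetlichny, *Phys. Rev. D* **35**, 3066 (1987).
24. S. Popescu, *Phys. Rev. Lett.* **74**, 2619 (1995).
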